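# A short proof of coexistence in Krone's model with long range dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Krone's model each site of $\mathbb Z^d$ holds grass, a sapling or a tree. Durrett and Zhang proved that if the all-grass state is unstable for the mean-field ODE and the range is large, then the process survives from a finite set and has a stationary distribution containing all three types. We give a short proof, based on bounding the process below by independent three-state Markov chains, one at each site. The probability of the block event is then controlled by the weak law of large numbers for coin flips.

## 1. Introduction

Staver, Archibald and Levin [13] proposed that savanna and forest are alternative stable states, kept apart by fire. Durrett and Zhang [7] studied a spatial model of this system in which each site of $\mathbb Z^d$ is in state $0$ (grass), $1$ (sapling) or $2$ (tree). When saplings mature at a constant rate, their model is the two-stage contact process $\eta_t$ of Krone [11].

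To define it, let $\|\cdot\|$ be the $L^\infty$ norm, and let $f_2(x,\eta)$ be the fraction of 2's among the $(2L+1)^d$ sites $y$ with $\|y-x\|\le L$. The transitions at $x$ are

- $0\to1$ at rate $\beta f_2(x,\eta)$,
- $1\to2$ at rate $\omega$,
- $1\to0$ at rate $\mu$,
- $2\to0$ at rate $\nu$.

As in [7], the rates are positive and $\mu\ge\nu$. The mean-field ODE for the densities of 1's and 2's is
$$
u_1'=\beta u_2(1-u_1-u_2)-(\mu+\omega)u_1,\qquad u_2'=\omega u_1-\nu u_2 .
$$
Its linearization at $(0,0)$ has a positive eigenvalue exactly when
$$
\mu\nu<\omega(\beta-\nu),\qquad\text{that is,}\qquad R_0:=\frac{\beta\omega}{\nu(\mu+\omega)}>1. \tag{1}
$$
We give a new proof of the main result of [7].

**Theorem 1.** *Let $d\ge1$ and assume (1). For all sufficiently large $L$:*

*(a) Starting from any finite nonempty set of nonzero sites, $P(\eta_t\not\equiv0\text{ for all }t)>0$.*

*(b) There is a translation invariant stationary distribution in which each of the three states has positive density.*

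In the Staver–Levin forest model, the maturation rate is a decreasing function $\omega(G)$ of the local fraction of grass. As observed in [7], that process dominates Krone's model with $\omega=\omega(1)$, so Theorem 1 gives a condition for its survival too.

The proof in [7] uses a functional of Grannan and Swindle [9] to show that a truncated process recovers from low density. It then locates the recovered box by branching random walk estimates, moves particles between boxes, and controls the accumulated displacement with a martingale. Two other methods are standard for long range systems. One approximates the process by a branching random walk [4, 6], and needs estimates on its spread and on collisions. The other proves convergence to an integro-differential equation and analyzes its solutions [12, 14]. None of these steps is needed here. Nor do we use the equivalence of survival and the existence of a nontrivial stationary distribution, due to Foxall [8] (see also [5]).

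### 1.1. Sketch of the proof of Theorem 1

(i) *Isolated sites.* If $f_2(x,\eta_t)$ is replaced by a fixed number $h(x)$, the sites become independent Markov chains $\zeta_t(x)$. They stay below $\eta_t$ as long as $f_2(\cdot,\eta_t)\ge h$.

(ii) *A test function.* When $R_0>1$ there is a finitely supported $h$ for which the chains produce more seed than they are given. With high probability, $f_2(\cdot,\zeta_t)$ lies above $h$ and two of its translates.

(iii) *Block construction.* On this event the inequality $\eta_t\ge\zeta_t$ sustains itself, since it implies $f_2(\cdot,\eta_t)\ge h$. It also supplies the seed for the chains belonging to the two translates. This gives a comparison with oriented percolation.

Several ingredients are borrowed. Small boxes, and a test function that grows past its translates, appear in the proof of Theorem 3 of [7], which concerns the bistable case. Birkner et al. [2] use a spreading density profile for a discrete time model whose sites are conditionally independent by definition. These are the closest precedents. Replacing an empirical density by a deterministic one while keeping the same noise is the classical coupling for propagation of chaos [15]. Using a small multiple of a principal eigenfunction as a subsolution is familiar from reaction–diffusion equations [1], and the block construction is due to Bramson and Durrett [3]. The saving here comes from step (iii): the comparison is one-sided and holds path by path, so there is no approximation error to estimate.

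Sections 2, 3 and 4 carry out the three steps.

## 2. Isolated sites and graphical representation

Attach to each site four Poisson processes of marks on the time axis $\mathbb R$, all independent.

| mark | rate | image of $(0,1,2)$ |
|---|---|---|
| death | $\nu$ | $(0,0,0)$ |
| sapling death | $\mu-\nu$ | $(0,0,2)$ |
| growth | $\omega$ | $(0,2,2)$ |
| seed | $\beta$ | $(1,1,2)$ if accepted, $(0,1,2)$ if not |

Each seed carries an independent label $U$, uniform on $(0,1)$. The process $\eta_t$, $t\ge0$, accepts a seed at $(x,t)$ if $U\le f_2(x,\eta_{t-})$. This is Harris's construction [10], and it gives Krone's model with right-continuous paths.

All the maps in the table are nondecreasing, and so is $f_2(x,\cdot)$. Hence $\eta_t$ is attractive. In particular, starting from $\eta_0\equiv2$, it converges in law to a translation invariant stationary distribution [6, Section 2].

An *isolated site with input* $a\in[0,1]$ is a process $\zeta_t(x)$ that uses the same marks at $x$, but accepts a seed if $U\le a$. Isolated sites at different $x$ are independent Markov chains on $\{0,1,2\}$.

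**Lemma 2.1.** *Let $\zeta_t(x)$ be an isolated site with input $a$, and let $0\le s\le t$. If $\eta_s(x)\ge\zeta_s(x)$ and $f_2(x,\eta_r)\ge a$ for $s\le r<t$, then $\eta_t(x)\ge\zeta_t(x)$.*

*Proof.* Every seed at $x$ during $(s,t]$ that is accepted by $\zeta$ is also accepted by $\eta$. By the table, each of the finitely many marks at $x$ during $(s,t]$ therefore preserves the inequality. ∎

For $a>0$ the isolated site is irreducible. Its equilibrium $(\pi_0,\pi_1,\pi_2)$ satisfies $(\mu+\omega)\pi_1=\beta a\pi_0$ and $\nu\pi_2=\omega\pi_1$. Thus $\pi_2=R_0a\pi_0$, and $\pi_0\to1$ as $a\to0$. Writing $\pi(a)$ for $\pi_2$, we have
$$
\lim_{a\downarrow0}\pi(a)/a=R_0 . \tag{2}
$$

## 3. The test function

**Lemma 3.1.** *If $R_0>1$, there are an integer $m\ge3$ and numbers $a_j\in(0,1)$, indexed by $j\in\Lambda=\{1,\dots,m^2\}^d$, such that*
$$
\frac1{(2m+4)^d}\sum_{j\in\Lambda:\ \|j-i\|\le m}\pi(a_j)>a_i\qquad\text{for all }i\in\Lambda. \tag{3}
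$$

*Proof.* The matrix $A_{ij}=1\{\|i-j\|\le m\}$, $i,j\in\Lambda$, is symmetric and irreducible. By the Perron–Frobenius theorem, its largest eigenvalue $\lambda$ has a strictly positive eigenvector $g$. A fraction $(1-2/m)^d$ of the rows have sum $(2m+1)^d$, so the Rayleigh quotient of the constant vector gives
$$
\lambda\ge(1-2/m)^d(2m+1)^d .
$$
Since $R_0>1$, we can fix $m$ so large that $R_0\lambda>(2m+4)^d$.

Put $a_j=\varepsilon g_j$. By (2), as $\varepsilon\to0$ the left side of (3) divided by $\varepsilon$ tends to $R_0\lambda g_i/(2m+4)^d>g_i$. Hence (3) holds for small $\varepsilon$. ∎

Fix $m$ and the $a_j$, which do not depend on $L$. Let $\ell=\lfloor L/(m+2)\rfloor$ and partition $\mathbb Z^d$ into small boxes
$$
B_j=\ell j+\{0,\dots,\ell-1\}^d,\qquad j\in\mathbb Z^d.
$$
With $e_1=(1,0,\dots,0)$, define the test function $h_0$ and its translates $h_z$, $z\in\mathbb Z$, by
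$$
h_z=a_j\ \text{ on }B_{j+ze_1}\quad(j\in\Lambda),\qquad h_z=0\ \text{ outside }F_z:=\bigcup_{j\in\Lambda}B_{j+ze_1}.
$$

**Lemma 3.2.** *There is a $T>0$, independent of $L$, with the following property. Let $\zeta_t(x)$, $x\in\mathbb Z^d$, be isolated sites with inputs $h_0(x)$, all started in state 0 at time $-T$. Then, with probability tending to 1 as $L\to\infty$,*
$$
f_2(\cdot,\zeta_t)\ge\max\{h_{-1},h_0,h_1\}\qquad\text{for all }t\in[0,T].
$$

*Proof.* Choose $p_j\in(0,\pi(a_j))$ so that (3) remains true with $p_j$ in place of $\pi(a_j)$. Then choose $\delta>0$ so that $e^{-\nu\delta}\pi(a_j)>p_j$ for all $j\in\Lambda$. An irreducible finite chain converges to equilibrium, so if $T$ is a large enough multiple of $\delta$, then
$$
e^{-\nu\delta}P(\zeta_t(x)=2)>p_j\qquad\text{for all }t\ge0,\ j\in\Lambda,\ x\in B_j .
$$
The left side does not depend on $L$. It is the probability that $x$ is in state 2 throughout $[t,t+\delta]$, and these events are independent for different $x$.

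Apply the weak law of large numbers to each of the finitely many pairs $j\in\Lambda$, $t\in\{0,\delta,\dots,T-\delta\}$. With probability tending to 1, every $B_j$ with $j\in\Lambda$ contains at least $p_j\ell^d$ trees at all times in $[0,T]$.

Suppose this happens, and let $x\in B_{i+ze_1}$ with $i\in\Lambda$ and $|z|\le1$. If $\|j-i\|\le m$, then all of $B_j$ is within distance $(m+2)\ell\le L$ of $x$. So for $t\in[0,T]$,
$$
f_2(x,\zeta_t)\ge\Big(\frac{\ell}{2L+1}\Big)^d\sum_{j\in\Lambda:\ \|j-i\|\le m}p_j .
$$
Since $\ell/(2L+1)\to1/(2m+4)$, the right side exceeds $a_i=h_z(x)$ when $L$ is large. ∎

## 4. Block construction and the proof of Theorem 1

Let $\mathcal L=\{(z,n)\in\mathbb Z^2:z+n\text{ even}\}$. Paths in $\mathcal L$ take steps from $(z,n)$ to $(z\pm1,n+1)$. We use one standard fact about oriented percolation.

**Percolation theorem** [6, Theorem 4.1]. *For each $M$ there is a $\gamma>0$ with the following property. Suppose the points of $\mathcal L$ are randomly declared open or closed, and for every $k$, any $k$ points at mutual distances greater than $M$ are all closed with probability at most $\gamma^k$. Then with probability at least $1/2$ there is an infinite path of open points starting at $(0,0)$.*

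For $(z,n)\in\mathcal L$, let $\zeta^{z,n}_t$ be the configuration of isolated sites with inputs $h_z$, all started in state 0 at time $(n-1)T$. It vanishes outside $F_z$. Call $(z,n)$ *open* if
$$
f_2(\cdot,\zeta^{z,n}_t)\ge\max\{h_{z-1},h_z,h_{z+1}\}\qquad\text{for all }t\in[nT,(n+1)T]. \tag{4}
$$
This event depends only on the marks in $F_z\times((n-1)T,(n+1)T]$. These regions are disjoint for points of $\mathcal L$ at distance greater than $M=m^2$, and $M$ does not depend on $L$. By translation invariance and Lemma 3.2, the probability of (4) is the same for all $(z,n)$ and tends to 1. So the hypothesis of the percolation theorem holds for all large $L$. Fix such an $L$.

For $n\ge0$, call $(z,n)$ *wet* if $\eta_{nT}\ge\zeta^{z,n}_{nT}$.

**Lemma 4.1.** *If $(z,n)$ is wet and open, then $\eta_{nT}$ has a tree in $F_z$, and both points $(z\pm1,n+1)$ are wet.*

*Proof.* By (4), $\zeta^{z,n}_{nT}$ has a tree, which must lie in $F_z$. This gives the first claim.

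Next we show that $\eta_t\ge\zeta^{z,n}_t$ throughout $[nT,(n+1)T]$. The inequality holds at time $nT$, and it can be broken only by one of the finitely many marks in $F_z$ during this interval. So if it fails, there is a first time $\sigma$ at which it does. For $nT\le t<\sigma$, (4) gives
$$
f_2(\cdot,\eta_t)\ge f_2(\cdot,\zeta^{z,n}_t)\ge h_z .
$$
Lemma 2.1 then gives $\eta_\sigma\ge\zeta^{z,n}_\sigma$, a contradiction.

Using (4) again, $f_2(\cdot,\eta_t)\ge h_{z\pm1}$ throughout $[nT,(n+1)T]$. The chains $\zeta^{z\pm1,n+1}$ start from 0 at time $nT$, so by Lemma 2.1 they lie below $\eta$ at time $(n+1)T$. ∎

*Proof of Theorem 1.* (a) Suppose first that $\eta_0=2$ on the finite set $F_0$, so that $(0,0)$ is wet. With probability at least $1/2$ there is an infinite open path from $(0,0)$. On this event, Lemma 4.1 shows that every point of the path is wet and that $\eta_{nT}\not\equiv0$ for all $n$. Since the all-0 state is absorbing, the process survives.

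From any other nonzero configuration, there is positive probability that $\eta_1=2$ on $F_0$. Indeed, take a box containing $F_0$ and a nonzero site. With positive probability it has no deaths of either kind during $[0,1]$, while seeds and growth marks fill it with trees one neighbor at a time. The Markov property now gives (a).

(b) Let $\eta_0\equiv2$, so that every $(z,0)\in\mathcal L$ is wet, and let $n$ be even. The hypothesis of the percolation theorem is preserved by the reflection $(z,k)\mapsto(z,n-k)$. Hence with probability at least $1/2$ there is an open path from level 0 to $(0,n)$. By Lemma 4.1,
$$
P(\eta_{nT}\text{ has a tree in }F_0)\ge1/2 .
$$
Since $F_0$ is finite, this bound passes to the translation invariant stationary limit of $\eta_t$. The densities $u_0,u_1,u_2$ of the three states in the limit therefore satisfy $u_2\ge1/(2|F_0|)>0$.

Finally, in equilibrium the rates of entering and leaving each state at a site are equal. For states 2 and 1 this gives $\omega u_1=\nu u_2$ and $\beta u_0\ge(\mu+\omega)u_1$. So $u_1$ and $u_0$ are positive as well. ∎
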